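\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,mathtools,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[]{An Ishii--Pastur Theorem with Multiplicity for Whole-Line
Block Jacobi and Long-Range Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For whole-line ergodic block Jacobi operators, we prove that almost surely,
outside a set of zero capacity, the spectral multiplicity is at most the number
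of vanishing Lyapunov exponents, and the multiplicity of the singular spectrum
is at most half that number. Both bounds are attained. The case with no
vanishing exponent is the ultimate Ishii--Pastur theorem of Wang, Zhang and
Zhou. We then prove the first bound for every self-adjoint operator on
$\ell^2(\Z,\C^m)$, with decay rates of the resolvent in place of Lyapunov
exponents. Thus the zero capacity phenomenon requires neither ergodicity nor
finite range. Two constructions limit any further reduction of the
exceptional set.
\end{abstract}

\maketitle

\section{introduction}

By the Ishii--Pastur theorem, the spectral measures of a one-dimensional
ergodic operator are singular wherever its Lyapunov exponent is positive
\cite{DF}. Let $(\Omega,\PP,T)$ be an invertible ergodic system, and let
$A:\Omega\to\operatorname{GL}(m,\C)$ and $B:\Omega\to\operatorname{Her}(m)$ be
measurable, with
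\begin{equation}\label{int}
\log^+\|A\|+\log^+\|A^{-1}\|+\log^+\|B\|\in L^1(\PP).
\end{equation}
Write $A_n=A(T^n\omega)$, $B_n=B(T^n\omega)$, and consider on $\ell^2(\Z,\C^m)$
the block Jacobi operator
\[
(H_\omega u)_n=A_{n-1}^*u_{n-1}+B_nu_n+A_nu_{n+1}.
\]
Almost surely $\liminf_{n\to\pm\infty}\|A_n\|<\infty$, so by Carleman's
criterion $H_\omega$ is essentially self-adjoint on finitely supported
sequences. Let $\mu_\omega$ be a maximal spectral measure,
$\mu_{\omega,\rm s}$ its singular part, and $\nn_\omega$ the multiplicity
function. For real $E$, the Lyapunov exponents
$L_1(E)\ge\dots\ge L_{2m}(E)$ are symmetric about zero. Put
\[
2k(E)=\#\{j:L_j(E)=0\},\qquad S_+=\{E\in\R:k(E)=0\}.
\]

Solving a problem of Damanik and Fillman \cite[Problem 4.7.18]{DF}, Wang, Zhang
and Zhou \cite{WZZ} proved for bounded $A,B$ that $\mu_\omega|_{S_+}$ is almost
surely carried by a set of zero capacity. Their theorem gives no information
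once one exponent vanishes, and its proof needs transfer matrices. This
suggests the following problem.

\begin{problem}
What is the zero capacity theorem at energies where only some exponents vanish?
Does it hold for operators that have no transfer matrices?
\end{problem}

Our first result answers the first question.

\begin{theorem}\label{thm:mult}
Assume \eqref{int}. For $\PP$-a.e.\ $\omega$ there is a Borel set
$Q_\omega\subset\R$ of zero capacity such that
\begin{enumerate}
\item $\nn_\omega(E)\le 2k(E)$ for $\mu_\omega$-a.e.\ $E\notin Q_\omega$;
\item $\nn_\omega(E)\le k(E)$ for $\mu_{\omega,\rm s}$-a.e.\ $E\notin Q_\omega$.
\end{enumerate}
\end{theorem}

Since $\nn_\omega\ge1$ holds $\mu_\omega$-a.e., the case $k(E)=0$ is the theorem
of \cite{WZZ}, now without boundedness. Both bounds are attained for all
$1\le k\le m$. For (1), take the direct sum of $k$ free Laplacians and $m-k$
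free Laplacians shifted by a large constant. For (2), replace the first $k$
summands by copies of a Fibonacci Hamiltonian. Its spectrum has zero length,
its exponent vanishes there, and its spectral measures give no weight to sets
of Hausdorff dimension zero \cite{BIST,DKL}.

For the second question, let $H$ be \emph{any} self-adjoint operator on
$\ell^2(\Z,\C^m)$, with a finite maximal spectral measure $\mu$ and
multiplicity function $\nn$. Let $\chi_n$ be the projection onto the sites in
$[-n,n]$, and let $s_r$ denote the $r$-th largest singular value. For
$\Im z>0$, define the $r$-th slowest decay rate of the resolvent by
\[
\gamma_r(z)=\inf_{a\in\mathbb N}\ \liminf_{n\to\infty}\
-\frac1n\log s_r\bigl((1-\chi_n)(H-z)^{-1}\chi_a\bigr)\in[0,\infty].
\]

\begin{theorem}[Deterministic Ishii--Pastur theorem]\label{thm:det}
There is a Borel set $Q\subset\R$ of zero capacity such that, for
$\mu$-a.e.\ $E\notin Q$ and every integer $1\le r\le\nn(E)$,
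\[
\lim_{\eta\downarrow0}\gamma_r(E+i\eta)=0.
\]
In particular, the restriction of $\mu$ to
$\{E:\limsup_{\eta\downarrow0}\gamma_1(E+i\eta)>0\}$ is carried by a set of
zero capacity.
\end{theorem}

We give two applications. When $T$ is a homeomorphism of a compact metric
space, call $\omega$ \emph{generic} if the forward and backward Birkhoff
averages at $\omega$ of every continuous function converge to its
$\PP$-integral.

\begin{corollary}\label{cor:gen}
In this setting, if $A,B$ are continuous, then Theorem \ref{thm:mult}(1) holds
for every generic $\omega$. It therefore holds for every $\omega$ if $T$ is
uniquely ergodic.
\end{corollary}

Next, let $\alpha$ be irrational and $v:\R/\Z\to\R$ analytic. Let
$\ell(z,\epsilon)$ be the Lyapunov exponent at energy $z$ of the Schr\"odinger
cocycle with potential $v(x+i\epsilon+n\alpha)$. An energy $E$ is
\emph{subcritical} if $\ell(E,\epsilon)=0$ for all small $|\epsilon|$. The
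Aubry dual
\[
(\widehat H_\theta u)_n=\sum_{j\in\Z}\hat v_ju_{n-j}
+2\cos2\pi(\theta+n\alpha)\,u_n
\]
has infinite range unless $v$ is a trigonometric polynomial.

\begin{corollary}\label{cor:dual}
For every $\theta$, the spectral measures of $\widehat H_\theta$, restricted to
the subcritical energies, are carried by a set of zero capacity.
\end{corollary}

Finally, we ask whether the carrier can be made smaller.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $\nu$ be any probability measure on any compact set
$K\subset\R\setminus[-2,2]$ of zero capacity. There are a uniquely ergodic
system, continuous scalar coefficients $A>0$ and $B$, and a point $\omega_0$,
such that $K\subset S_+$ and $\nu\ll\mu_{\omega_0}$.
\item Let $\rho$ be a gauge function with $\rho(t)\log(1/t)\to\infty$ as
$t\downarrow0$. There is a limit-periodic Schr\"odinger family with
$\inf_\R L_1>0$ whose spectral measures almost surely vanish on every set of
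zero $\rho$-Hausdorff measure.
\end{enumerate}
\end{theorem}

By (1), zero capacity is optimal in Theorem \ref{thm:det} and Corollary
\ref{cor:gen}. Part (2) partially answers the whole-line version of a question
of Goldsheid and Sodin \cite{GS}. We do not decide the almost sure question for
the borderline gauge $1/\log(1/t)$.

\subsection{Previous results and remaining difficulties}

Simon \cite{Si} proved the zero capacity theorem on the half-line, and stated
it on the whole line; see \cite{WZZ} for the gap in the latter argument.
Poltoratski and Remling \cite{PR} extended his result to non-ergodic scalar
Jacobi matrices. Goldsheid and Sodin \cite{GS} treated half-line strips with
log-integrable potentials. Landrigan and Powell \cite{LP} obtained bounds in
logarithmic gauges, together with unbounded non-ergodic examples in the spirit
of Theorem \ref{thm:sharp}(2).

When some exponents vanish, Kotani and Simon \cite{KS} showed for strips that
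the absolutely continuous multiplicity equals $2k(E)$ for Lebesgue-a.e.\ $E$.
This says nothing about the singular spectrum. For bounded coefficients,
Theorem \ref{thm:mult}(1) can also be extracted from the determinant estimates
of \cite{WZZ}. Part (2) requires more. One must exclude solutions that decay at
one end and are neutral at the other, and the Dirichlet determinant does not
detect them.

For infinite range there is no finite-dimensional cocycle. Substitutes have
been constructed for analytic hopping \cite{GJYZ,LWYZ}; in particular,
\cite{GJYZ} identifies subcriticality with the positivity of the dual Lyapunov
exponents. No such structure is available in the generality of Theorem
\ref{thm:det}.

\subsection{Main ideas of the proof}

For Theorem \ref{thm:mult}, we apply the subharmonicity argument of
\cite{CS,Si,GS} to the exterior power of order $m-k(E)$ of the transfer matrix
across $[-n,n]$. Maximal growth of this power produces $m-k(E)$ solutions that
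are exponentially small at $-n$ and well separated from the subexponential
solutions. The Wronskian form has signature $(m,m)$, so only $k(E)$ dimensions
remain for subexponential solutions on which it has one sign. On the singular
spectrum the form vanishes on the generalized eigenfunctions, which gives the
factor of two.

For Theorem \ref{thm:det}, we estimate the Gram determinant of $N$ vectors
$(H-z_j)^{-1}\phi_j$ in two ways. If they decay at rate $t$, they are
exponentially close to a space of dimension $N/2$, and the determinant is at
most $e^{-ctN^2}$. If $\mu$ has a component of finite logarithmic energy, we
place the $z_j$ at random just above it. Cauchy's determinant formula then
gives a lower bound $e^{-\epsilon N^2}$ with $\epsilon$ arbitrarily small. This
is in the spirit of the classical relation between Kolmogorov widths and
condenser capacity \cite{Wi}.

\subsection{Organization of the paper}

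Section \ref{sec:pre} collects the background. Section \ref{sec:sub} bounds the
number of subexponential solutions, and Section \ref{sec:gram} proves a
quantitative form of Theorem \ref{thm:det}. The main results are proved in
Section \ref{sec:proofs}.

\section{preliminaries}\label{sec:pre}

\subsection{Cocycle}

For a solution of $H_\omega u=zu$, put $\hat u_n=(u_n,u_{n-1})$. Then
$\hat u_{n+1}=M_z(T^n\omega)\hat u_n$, where
\[
M_z(\omega)=\begin{pmatrix}A_0^{-1}(z-B_0)&-A_0^{-1}A_{-1}^*\\ I&0\end{pmatrix}.
\]
For $a,b\in\Z$, let $M_z(b,a)$ be the matrix taking $\hat u_a$ to $\hat u_b$.
It is a polynomial in $z$. Let $L_1(z)\ge\dots\ge L_{2m}(z)$ be the exponents
of $(T,M_z)$, and put $L^j=L_1+\dots+L_j$, $L^0=0$. Each $L^j$ is finite. It is
also subharmonic, being the decreasing limit along $n=2^i$ of
$\frac1n\int\log\|\wedge^jM_z(n,0)\|\,d\PP$.

For real $E$, constancy of the Wronskian reads
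\begin{equation}\label{wr}
M_E(n,0)^*J_nM_E(n,0)=J_0,\qquad
J_n=\begin{pmatrix}0&-A_{n-1}^*\\A_{n-1}&0\end{pmatrix}.
\end{equation}
By \eqref{int}, almost surely $\|J_n^{\pm1}\|\le e^{o(|n|)}$. This gives
$L_{2m+1-j}(E)=-L_j(E)$. The Hermitian form $q(w)=i\langle w,J_0w\rangle$ has
signature $(m,m)$, so any subspace on which it is semidefinite has dimension at
most $m$.

We need the Craig--Simon upper bound \cite{CS} in the following generality.

\begin{lemma}\label{lem:up}
Let $C_z(\omega)$ be invertible matrices, measurable in $\omega$ and continuous
in $z$ on an open set $U\subset\C$. Assume that
$g_D=\sup_{z\in D}\log^+\|C_z\|\in L^1(\PP)$ for each closed disc $D\subset U$.
Put $C_z^{(n)}(\omega)=C_z(T^{n-1}\omega)\cdots C_z(\omega)$, and let
$\lambda(z)$ be the top exponent. Then, for a.e.\ $\omega$ and all $z\in U$,
\[
\limsup_{n\to\infty}\frac1n\log\|C_z^{(n)}(\omega)\|\le\lambda(z),\qquad
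\limsup_{n\to\infty}\frac1n\log\|C_z^{(n)}(T^{-n}\omega)\|\le\lambda(z).
\]
If $C$ is jointly continuous, this holds at every generic $\omega$.
\end{lemma}

\begin{proof}
Let $f_{D,l}=\sup_{z\in D}\log\|C_z^{(l)}\|$. Cut $[0,n)$ into blocks of length
$l$ and two shorter end pieces, and average over the $l$ possible offsets. For
$z\in D$ and $n\ge2l$, this gives
\[
\log\|C^{(n)}_z(\omega)\|\le\frac1l\sum_{i=0}^{n-l}f_{D,l}(T^i\omega)
+\sum_{i=0}^{l-1}\bigl(g_D(T^i\omega)+g_D(T^{n-1-i}\omega)\bigr).
\]
By Birkhoff's theorem, or by genericity, both upper limits are at most
$\frac1l\int f_{D,l}\,d\PP$, simultaneously for all $l$ and all rational discs
$D\ni z$. Shrink $D$ to $z$, use monotone convergence, and let $l\to\infty$.
\end{proof}

\subsection{Spectral multiplicity}

Define isometries $\Pi_n:\C^{2m}\to\ell^2(\Z,\C^m)$ by $\Pi_n^*u=\hat u_n$. If
$M_E(n,0)=\sum_lE^lX_l$, induction on $|n|$ gives
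\begin{equation}\label{cyc}
\Pi_n=\sum_lH_\omega^l\Pi_0X_l^*.
\end{equation}
Hence $\Ran\Pi_0$ is cyclic. We may therefore take
$\mu_\omega(\Delta)=\tr\Pi_0^*1_\Delta(H_\omega)\Pi_0$, and then
\[
\Pi_0^*1_\Delta(H_\omega)\Pi_0=\int_\Delta W\,d\mu_\omega,\qquad
\nn_\omega(E)=\rank W(E).
\]
Denote the space of initial data of subexponential solutions by
\[
\mathcal S(E)=\Bigl\{w\in\C^{2m}:
\limsup_{|n|\to\infty}\tfrac1{|n|}\log\|M_E(n,0)w\|\le0\Bigr\}.
\]
The next lemma contains matrix forms of the theorems of Schnol and Kac (see
\cite{Si2} for the latter).

\begin{lemma}\label{lem:W}
For $\mu_\omega$-a.e.\ $E$, we have $\Ran W(E)\subset\mathcal S(E)$. For
$\mu_{\omega,\rm s}$-a.e.\ $E$, the form $q$ vanishes on $\Ran W(E)$.
\end{lemma}

\begin{proof}
By \eqref{cyc},
\[
\int\|M_E(n,0)W(E)^{1/2}\|_{\rm HS}^2\,d\mu_\omega(E)=\tr\Pi_n^*\Pi_n=2m.
\]
Summing over $n$ with weights $(1+n^2)^{-1}$ proves the first claim.

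Let $P$ be the projection onto the sites $n\ge0$. Put $R=(H_\omega-z)^{-1}$ and
$F(z)=\Pi_0^*R\Pi_0$. We have $[H_\omega,P]=\Pi_0J_0\Pi_0^*$ and
$R[H_\omega,P]R=PR-RP$. Thus
\[
FJ_0F=P_0F-FP_0,\qquad P_0=\operatorname{diag}(I,0).
\]
Here $F$ and $\tr F$ are the Borel transforms of $W\mu_\omega$ and
$\mu_\omega$. For $\mu_{\omega,\rm s}$-a.e.\ $E$, as $z=E+i\eta\to E$, we have
$|\tr F|\to\infty$, and $F/\tr F\to W(E)$ by Poltoratski's theorem \cite{Po}.
Dividing by $(\tr F)^2$, we obtain $W(E)J_0W(E)=0$.
\end{proof}

\subsection{Potential theory}

For a compactly supported finite measure $\sigma$, let
$I(\sigma)=\iint\log|x-y|\,d\sigma(x)d\sigma(y)$. A Borel set has zero capacity
if and only if it is null for every $\sigma$ with $I(\sigma)>-\infty$. Such
sets have Hausdorff dimension zero and are stable under countable unions. We
use the following facts from \cite[Chapters 2 and 3]{Ra}.
\begin{enumerate}
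\item[(P1)] If subharmonic functions $w_n$ are locally uniformly bounded above,
then $\limsup w_n$ equals a subharmonic function outside a Borel set of zero
capacity.
\item[(P2)] Two subharmonic functions that agree Lebesgue-a.e.\ agree
everywhere.
\item[(P3)] For a finite measure $\mu$ on $\R$, the Borel set
$\{E:\int\log^+|E-x|^{-1}d\mu(x)=\infty\}$ has zero capacity.
\item[(P4)] If $w$ is subharmonic, then
$\limsup_{\eta\downarrow0}w(E+i\eta)=w(E)$, since a segment is not thin at its
endpoint.
\end{enumerate}

\section{Subexponential solutions}\label{sec:sub}

\subsection{Exterior-power asymptotics}

Applying Lemma \ref{lem:up} to $\wedge^jM_z$, we have almost surely, for all
$z\in\C$ and all $j$,
\begin{equation}\label{upper}
\|\wedge^jM_z(n,0)\|+\|\wedge^jM_z(0,-n)\|\le e^{nL^j(z)+o(n)}.
\end{equation}
The following is the two-sided analogue of a result in \cite{GS}.

\begin{lemma}\label{lem:qe}
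For a.e.\ $\omega$ there is a Borel set $Q_\omega$ of zero capacity such that,
for $z\notin Q_\omega$ and $1\le j\le m$,
\[
\limsup_{n\to\infty}\frac1{2n}\log\|\wedge^jM_z(n,-n)\|=L^j(z).
\]
\end{lemma}

\begin{proof}
The functions $w_n(z)=\frac1{2n}\log\|\wedge^jM_z(n,-n)\|$ are subharmonic. By
\eqref{int} and Birkhoff's theorem, they are almost surely locally uniformly
bounded above. For fixed $z$, stationarity and Kingman's theorem give
$w_n(z)\to L^j(z)$ in probability, hence almost surely along a subsequence.
Together with \eqref{upper}, this yields $\limsup w_n(z)=L^j(z)$ almost surely.
By Fubini's theorem, for a.e.\ $\omega$ the equality holds for
Lebesgue-a.e.\ $z$. Now apply (P1) and (P2).
\end{proof}

\subsection{The dimension bound}

\begin{proposition}\label{prop:dim}
For a.e.\ $\omega$ and every real $E\notin Q_\omega$, each subspace
$Y\subset\mathcal S(E)$ on which $q$ is semidefinite satisfies
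$\dim Y\le k(E)$. Consequently, $\dim\mathcal S(E)\le2k(E)$.
\end{proposition}

\begin{proof}
The second claim follows from the first by diagonalizing $q$ on
$\mathcal S(E)$. For the first, assume $q\ge0$ on $Y$; the other sign is
treated identically. Put $p=m-k(E)$. The case $p=0$ is immediate, so let
$p\ge1$. Omitting $E$ from the exponents, we have $L^p-L^{p-1}=L_p>0$.

Write $X_n=M_E(0,-n)$ and $Z_n=M_E(n,0)$. By Lemma \ref{lem:qe}, we may restrict
$n$ to a subsequence along which $\|\wedge^p(Z_nX_n)\|=e^{2nL^p+o(n)}$. Let
$V_n$ be the span of the first $p$ right singular vectors of $Z_nX_n$, and put
$U_n=X_nV_n$. Then
\[
\|\wedge^p(Z_nX_n)\|=\|\wedge^p(Z_n|_{U_n})\|\,\|\wedge^p(X_n|_{V_n})\|.
\]
By \eqref{upper}, each factor must equal $e^{nL^p+o(n)}$.

\emph{Step 1: solutions starting in $U_n$ are small at $-n$.}
The least singular value of $X_n|_{V_n}$ is at least
$\|\wedge^p(X_n|_{V_n})\|/\|\wedge^{p-1}X_n\|\ge e^{nL_p-o(n)}$. Therefore
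\begin{equation}\label{small}
\|M_E(-n,0)u\|\le e^{-nL_p+o(n)}\|u\|,\qquad u\in U_n.
\end{equation}

\emph{Step 2: $U_n$ is separated from $Y$.}
Complete any unit vector $u_1\in U_n$ to an orthonormal basis $u_1,\dots,u_p$
of $U_n$. Let $y$ be the orthogonal projection of $u_1$ onto $Y$. Splitting
$u_1=(u_1-y)+y$, we get
\begin{align*}
e^{nL^p+o(n)}&=\|Z_nu_1\wedge\dots\wedge Z_nu_p\|\\
&\le\|u_1-y\|\,\|\wedge^pZ_n\|+\|Z_n|_Y\|\,\|\wedge^{p-1}Z_n\|.
\end{align*}
Since $Y\subset\mathcal S(E)$, the last term is at most $e^{nL^{p-1}+o(n)}$.
Hence $\|u_1-y\|\ge e^{-o(n)}$, uniformly in $u_1$. It follows that
$U_n\cap Y=\{0\}$ for large $n$, and that each unit vector
$w=u+y\in U_n\oplus Y$ has components with $\|u\|+\|y\|\le e^{o(n)}$.

\emph{Step 3: the signature bound.}
For such a vector $w$, evaluate the Wronskians at $-n$ using \eqref{wr}. By
\eqref{small},
\[
|q(w)-q(y)|\le|\langle u,J_0u\rangle|+2|\langle u,J_0y\rangle|
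\le e^{-nL_p+o(n)}.
\]
Thus $q\ge-o(1)$ on the unit sphere of $U_n\oplus Y$. A limit point of these
spaces in the Grassmannian has dimension $p+\dim Y$, and $q\ge0$ on it. So
$p+\dim Y\le m$.
\end{proof}

\section{Gram determinants of resolvent vectors}\label{sec:gram}

In this section, $H$ is an arbitrary self-adjoint operator on
$\ell^2(\Z,\C^m)$, and $R(z)=(H-z)^{-1}$.

\begin{proposition}\label{prop:gram}
Let $\nu\ll\mu$ be a probability measure, $\eta(\cdot)>0$ a $\nu$-measurable
function, and $t>0$. Suppose that $\nn(E)\ge r$ and $\gamma_r(E+i\eta(E))>t$
for $\nu$-a.e.\ $E$. Then
\[
t\le4m\,\mathcal E(\nu),\qquad
\mathcal E(\nu):=\iint\log\Bigl(1+\frac{\eta(y)^2}{(x-y)^2}\Bigr)\,d\nu(x)d\nu(y).
\]
\end{proposition}

\begin{proof}
We may assume $\mathcal E(\nu)<\infty$. Fix $0<\epsilon<1/2$.

\emph{Step 1: uniform bounds on a compact set.}
Let $W_a$ be the density with respect to $\mu$ of the matrix measure
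$\Delta\mapsto\chi_a1_\Delta(H)\chi_a$. In the direct integral diagonalizing
$H$, the standard basis vectors span a dense subspace of almost every fibre.
Hence $\rank W_a(E)\uparrow\nn(E)$ almost everywhere. Choose $a$ so that
$\rank W_a\ge r$ on a set of $\nu$-measure greater than $1-\epsilon$.

For $E$ in this set, $\det(\Phi^*W_a(E)\Phi)$ is a nonzero real polynomial on
the space of linear maps $\Phi:\C^r\to\Ran\chi_a$. By Fubini's theorem, there
is a single $\Phi$ with $\|\Phi\|\le1$ for which $\Phi^*W_a(E)\Phi>0$ at
$\nu$-a.e.\ such $E$.

By inner regularity, we can now choose a compact set $K$ with
$\nu(K)>1-2\epsilon$, and constants $c,\eta_0\in(0,1)$ and $n_0$, as follows.
The probability measure $\sigma=\nu|_K/\nu(K)$ satisfies
\begin{equation}\label{dom}
\Phi^*W_a\Phi\,d\mu\ge cI_r\,d\sigma,
\end{equation}
and for all $y\in K$ and $n\ge n_0$,
\begin{equation}\label{tail}
\eta_0\le\eta(y)\le\eta_0^{-1},\qquad
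s_r\bigl((1-\chi_n)R(y+i\eta(y))\Phi\bigr)\le e^{-tn}.
\end{equation}
We have $\mathcal E(\sigma)\le(1-2\epsilon)^{-2}\mathcal E(\nu)$ and
\begin{equation}\label{energy}
\mathcal E(\sigma)=\iint\log\bigl((x-y)^2+\eta(y)^2\bigr)\,d\sigma(x)d\sigma(y)
-2I(\sigma).
\end{equation}
In particular, $I(\sigma)$ is finite.

\emph{Step 2: upper bound.}
Let $n\ge n_0$, $d=\rank\chi_n=m(2n+1)$ and $N=2d$. Take any
$y_1,\dots,y_N\in K$ and put $z_j=y_j+i\eta(y_j)$. By \eqref{tail}, there are
unit vectors $v_j\in\C^r$ such that $f_j=R(z_j)\Phi v_j$ obeys
\[
\|\chi_nf_j\|\le\eta_0^{-1},\qquad\|(1-\chi_n)f_j\|\le e^{-tn}.
\]
Expand $f_1\wedge\dots\wedge f_N$ according to this splitting. Every term with
more than $d$ factors in $\Ran\chi_n$ vanishes. Thus the Gram matrix
$\mathcal G=(\langle f_i,f_j\rangle)$ satisfies
\[
(\det\mathcal G)^{1/2}=\|f_1\wedge\dots\wedge f_N\|\le(2/\eta_0)^Ne^{-tnd}.
\]
Define positive semidefinite matrices
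\[
\mathcal C_{ij}=\int\frac{d\sigma(x)}{(x-\bar z_i)(x-z_j)},\qquad
\mathcal V_{ij}=\langle v_i,v_j\rangle.
\]
By \eqref{dom} and the spectral theorem,
$\mathcal G\ge c\,\mathcal C\circ\mathcal V$, where $\circ$ is the entrywise
product. Oppenheim's inequality \cite[Section 7.8]{HJ} states that
$\det(\mathcal C\circ\mathcal V)\ge\det\mathcal C\prod_j\mathcal V_{jj}$. Hence
$\det\mathcal G\ge c^N\det\mathcal C$. As $n=\frac N{4m}-\frac12$, we obtain
\begin{equation}\label{detup}
\log\det\mathcal C\le-\frac{tN^2}{4m}+O(N),
\end{equation}
uniformly in $y_1,\dots,y_N\in K$.

\emph{Step 3: lower bound.}
Andr\'eief's identity and Cauchy's determinant formula give
\begin{align*}
\det\mathcal C
&=\frac1{N!}\int\Bigl|\det\Bigl(\frac1{x_i-z_j}\Bigr)\Bigr|^2d\sigma^{\otimes N}(x)\\
&=\frac1{N!}\int
\frac{\prod_{i\ne j}|x_i-x_j|\,|z_i-z_j|}{\prod_{i,j}|x_i-z_j|^2}\,
d\sigma^{\otimes N}(x).
\end{align*}
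Apply Jensen's inequality, use $|z_i-z_j|\ge|y_i-y_j|$, and integrate in $y$.
By \eqref{energy},
\begin{align*}
\int\log\det\mathcal C\,d\sigma^{\otimes N}(y)
&\ge-\log N!+2N(N-1)I(\sigma)-N^2\bigl(\mathcal E(\sigma)+2I(\sigma)\bigr)\\
&=-N^2\mathcal E(\sigma)-O(N\log N).
\end{align*}
Comparing with \eqref{detup} as $n\to\infty$ gives
$t\le4m\mathcal E(\sigma)$. Finally, let $\epsilon\to0$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{The multiplicity bounds}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
We have $\nn_\omega(E)=\dim\Ran W(E)$. Both parts follow from Lemma \ref{lem:W}
and Proposition \ref{prop:dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $Q$ be the set in (P3). For $r\ge1$ and rational $t>0$, let $Z$ consist of
those $E\notin Q$ for which $\nn(E)\ge r$ and $\gamma_r(E+i\eta)>t$ for
arbitrarily small $\eta>0$. Since $\gamma_r$ is Borel, $Z$ is analytic and hence
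$\mu$-measurable. It suffices to show that $\mu(Z)=0$.

Otherwise, $Z$ contains a compact set of positive measure on which
$\int\log^+|E-x|^{-1}d\mu(x)$ is bounded. The normalized restriction $\nu$ of
$\mu$ to this set has $I(\nu)>-\infty$. For each $\delta>0$, the Jankov--von
Neumann selection theorem \cite[Theorem 18.1]{Ke} provides a $\nu$-measurable
$\eta(E)\in(0,\delta)$ with $\gamma_r(E+i\eta(E))>t$. By Proposition
\ref{prop:gram},
\[
t\le4m\iint\log\Bigl(1+\frac{\delta^2}{(x-y)^2}\Bigr)\,d\nu(x)d\nu(y).
\]
The right side tends to zero with $\delta$ by dominated convergence, a
contradiction.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{cor:gen}]
Let $\Im z>0$. For each $u_0$, the unique square-summable solution of
$(H_\omega u)_n=zu_n$, $n\ge1$, is
\begin{equation}\label{weyl}
u|_{[1,\infty)}=-(H_{\omega,[1,\infty)}-z)^{-1}(\delta_1\otimes A_0^*u_0),
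\end{equation}
where $H_{\omega,[1,\infty)}$ is the Dirichlet restriction. Write
$u_1=S_z^+(\omega)u_0$, and define $u_{-1}=S^-_z(\omega)u_0$ in the same way on
the left. These matrices are jointly continuous in $(z,\omega)$. They are
invertible, since $u_{\pm1}=0$ forces $u_{\pm2}=0$ and then $u_0=0$.

The graphs of $S_z^\pm$ give two $M_z$-invariant bundles of dimension $m$,
which are complementary because $z$ is not an eigenvalue. By the Combes--Thomas
estimate, they are contracted exponentially in forward and backward time,
respectively. Hence $(T,S_z^+)$ has exponents $L_{m+1}(z),\dots,L_{2m}(z)$, and
$(T^{-1},S_z^-)$ has exponents $-L_m(z),\dots,-L_1(z)$. For $0\le k<m$, the top
exponent of $\wedge^{k+1}S_z^\pm$ is therefore $L^{m\pm(k+1)}(z)-L^m(z)$.

Fix a generic $\omega$. For $n>a$, the operator $1_{(n,\infty)}R(z)\chi_a$
factors through $(S_z^+)^{(n-a)}(T^a\omega)$. By \eqref{weyl}, the other two
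factors are bounded uniformly in $n$. The same holds on the left. We use Lemma
\ref{lem:up} and the inequalities
\[
s_{k+1}(X)^{k+1}\le\|\wedge^{k+1}X\|,\qquad
s_{2k+1}(X+X')\le s_{k+1}(X)+s_{k+1}(X')
\]
to conclude that, for all $\Im z>0$,
\[
\gamma_{2k+1}(z)\ge\frac1{k+1}\min_\pm\bigl(L^m(z)-L^{m\pm(k+1)}(z)\bigr).
\]
Now let $k=k(E)<m$. Apply (P4) to $L^m$ and upper semicontinuity to
$L^{m\pm(k+1)}$. This gives
\[
\limsup_{\eta\downarrow0}\gamma_{2k+1}(E+i\eta)\ge\frac{L_{m-k}(E)}{k+1}>0.
\]
By Theorem \ref{thm:det}, $\nn_\omega(E)\le2k(E)$ for $\mu_\omega$-a.e.\ such
$E\notin Q$. If $k(E)=m$, the bound is automatic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
We use two results of Avila \cite{Av2}. The nonnegative convex function
$\ell(z,\cdot)$ has slopes in $2\pi\Z$. If it is positive and affine near
$\epsilon$, the cocycle at height $\epsilon$ is uniformly hyperbolic.

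Let $E$ be subcritical. Choose $h>0$ so that $v$ is holomorphic near the strip
$|\Im x|\le h$ and $\ell(E,\pm h)=0$. For $z=E+i\eta$ with $\eta>0$ small,
upper semicontinuity gives $\ell(z,\pm h)<\pi h/2$. By convexity, the slopes on
$|\epsilon|\le3h/4$ have modulus less than $2\pi$, so they vanish. As
$\ell(z,0)>0$, the cocycle is uniformly hyperbolic for $|\epsilon|\le h/2$.

Let $H_x$ be the Schr\"odinger operator with potential $v(x+n\alpha)$. For
$|\Im x|\le h/2$, the stable and unstable solutions give a bounded inverse of
$H_x-z$. This inverse is holomorphic in $x$, and uniformly bounded by
compactness. By the Combes--Thomas estimate, $g_n(x)=(H_x-z)^{-1}(0,n)$ decays
exponentially in $n$, uniformly in the strip. Moreover,
\[
g_{n-1}(x+\alpha)+g_{n+1}(x-\alpha)+(v(x)-z)g_n(x)=\delta_{n0}.
\]
Hence $f(x)=\sum_ng_n(x)e^{2\pi in\theta}$ is bounded and holomorphic there,
and
\[
e^{2\pi i\theta}f(x+\alpha)+e^{-2\pi i\theta}f(x-\alpha)+(v(x)-z)f(x)=1.
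\]
Taking Fourier coefficients gives $\hat f=(\widehat H_\theta-z)^{-1}\delta_0$,
with $|\hat f_j|\le C_ze^{-\pi h|j|}$ uniformly in $\theta$. By covariance,
every column of the resolvent decays at this rate. Thus
$\gamma_1(E+i\eta)\ge\pi h$ for all small $\eta$, and Theorem \ref{thm:det}
applies.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $J_+$ be the half-line Jacobi matrix with spectral measure
$\frac12\nu+\frac18 1_{[-2,2]}\,dx$. Its coefficients $A_n>0$ and $B_n$,
$n\ge1$, are bounded. Also $\inf A_n>0$. Otherwise $J_+$ would be a trace class
perturbation of a direct sum of finite matrices and would have no absolutely
continuous spectrum (Dombrowski's argument \cite{Do}).

Put $A_0=1$, $B_0=0$, and $A_{-n-1}=A_n$, $B_{-n}=B_n$ for $n\ge0$. Call this
sequence $\omega_0$, and let $\Omega$ be its orbit closure under the shift. On
odd sequences, $H_{\omega_0}$ is unitarily equivalent to $J_+$. Hence
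$\nu\ll\mu_{\omega_0}$.

Let $\PP$ be any ergodic measure on $\Omega$. By recurrence, almost every
$H_\omega$ is a right limit of $J_+$ or the reflection of one. Its spectrum
therefore lies in $[-2,2]\cup K$. It is also reflectionless on $[-2,2]$, since
by Remling's theorem \cite{Re} right limits are reflectionless on the essential
support of the absolutely continuous spectrum.

By the Thouless formula, the density of states of $\PP$ has finite logarithmic
energy, so it gives no weight to $K$. Its support is the almost sure spectrum,
which is thus $[-2,2]$. The only reflectionless Jacobi matrix with this
spectrum is the free one \cite[Chapter 8]{Te}. So $\PP$ is the point mass at
the free Laplacian. Hence the system is uniquely ergodic and
$S_+=\R\setminus[-2,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
We use Avila's device of concatenating slightly shifted periodic potentials
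\cite{Av1}. All potentials below take values in $[0,10]$. Write $\mu_{V,n}$ for
the spectral measure of $\delta_n$, and $\mathcal N_V$, $L_V$ for the density
of states and the exponent. Recall that
\[
L_V(z)=\int\log|z-x|\,d\mathcal N_V(x),\qquad
\mathcal N_V(I)\le\frac C{\log(1/|I|)}
\]
for intervals with $|I|\le\frac12$, where $C$ is absolute \cite{CS}.

Given a $p_j$-periodic potential $V_j$, a finite set $S_j\subset[0,\eta_j]$
and an integer $N_j$, define $V_{j+1}$ as follows. Its period
$p_{j+1}=|S_j|N_jp_j$ is divided into blocks of length $N_jp_j$ labelled by
$s\in S_j$, and $V_{j+1}=V_j+s$ on the $s$-block. For a fixed $c>0$, we
maintain the condition
\begin{equation}\label{pos}
\inf_\R\bar L_j>c,\qquad\bar L_j(z):=\frac1{|S_j|}\sum_{s\in S_j}L_{V_j}(z-s).
\end{equation}
Start with $V_0=0$, $S_0=\{0,5\}$ and $\eta_0=5$. Given $V_j$ and $S_j$, we
make three choices in order.

\emph{Step 1.}
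Choose an open set $G_j$ of energies on which the transfer matrices of $V_j$
are uniformly bounded, with $\mu_{V_j,n}(G_j)>1-2^{-j}$ for all $n$. If $\psi$
is a Bloch solution for $V_{j+1}$ at energy $E$, Floquet theory gives
\[
\frac{d\mu_{V_{j+1},n}}{d\mathcal N_{V_{j+1}}}(E)
=\frac{p_{j+1}|\psi_n|^2}{\sum_{l=1}^{p_{j+1}}|\psi_l|^2}.
\]
For $E\in G_j+s$, the norms $\|\hat\psi_l\|$ are comparable throughout an
$s$-block. For $n$ in that block, the density is therefore bounded
independently of $N_j$. Let $3I$ denote the concentric triple of an interval
$I$. By the assumption on $\rho$, there is $\epsilon_j>0$, independent of
$N_j$, such that
\begin{equation}\label{good}
\mu_{V_{j+1},n}\bigl(3I\cap(G_j+s)\bigr)\le\rho(|I|)
\end{equation}
for these $n$ and all $|I|\le\epsilon_j$. For $j\ge1$, we also require
$\epsilon_j\le\epsilon_{j-1}/2$.

\emph{Step 2.}
Spectral measures are weakly continuous under pointwise convergence of the
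potential. Hence there are $r_j\ge1$ and $0<\eta_{j+1}\le\eta_j/2$ with the
following property. If $s\in S_j$ and $|V'-V_j-s|\le2\eta_{j+1}$ on
$[n-r_j,n+r_j]$, then
\begin{equation}\label{close}
\mu_{V',n}(G_j+s)>1-2^{-j},\qquad
\int f\,d\mu_{V',n}\le\int f\,d\mu_{V_j+s,n}+2^{-j}
\end{equation}
for all $\epsilon_j^{-1}$-Lipschitz functions $f:\R\to[0,1]$.

\emph{Step 3.}
As $N_j\to\infty$, the measure $\mathcal N_{V_{j+1}}$ tends weakly to the
average of $\mathcal N_{V_j+s}$ over $s\in S_j$. The mean of $L_{V_{j+1}}$ over
$[E-\eta_{j+1},E]$ is the integral of a continuous kernel against this measure.
It therefore converges, uniformly in $E$, to the same mean of $\bar L_j$. Fix
$N_j\ge2^jr_j$ so that its infimum exceeds $c$. Since $L_{V_{j+1}}$ is
uniformly continuous, a fine grid $S_{j+1}\subset[0,\eta_{j+1}]$ gives
\eqref{pos} at step $j+1$.

The $V_j$ converge uniformly and define a limit-periodic family $V_\omega$ over
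the odometer $\varprojlim\Z/p_j\Z$. For $\eta>0$, its exponent satisfies
$L_1(E+i\eta)=\lim_j\bar L_j(E+i\eta)\ge c$, because
$\bar L_j(E+i\eta)\ge\bar L_j(E)$. Letting $\eta\downarrow0$ gives $L_1\ge c$
on $\R$.

By the Borel--Cantelli lemma, for a.e.\ $\omega$ and each $n$, the interval
$[n-r_j,n+r_j]$ lies in a single block of step $j$ for all large $j$. Denote
its label by $s_j$, and translate all the $V_j$ according to $\omega$. Then
\eqref{close} applies with $s=s_j$ to both $V'=V_{j+1}$ and $V'=V_\omega$.

By \eqref{good} and \eqref{close}, after a part of mass at most $2^{-j}$ is
removed, $\mu_{V_{j+1},n}$ gives mass at most $\rho(|I|)$ to $3I$ whenever
$|I|\le\epsilon_j$. The same is true of its translate
$\mu_{V_{j+1}+s_{j+1},n}$. Let $U$ be a union of intervals $I_l$ with
$\epsilon_{j+1}<|I_l|\le\epsilon_j$. Applying \eqref{close} at step $j+1$ to
$f=(1-\operatorname{dist}(\cdot,U)/\epsilon_{j+1})_+$, we get
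\[
\mu_{V_\omega,n}(U)\le\sum_l\rho(|I_l|)+2^{1-j}.
\]
Finally, cover a set $Z$ of zero $\rho$-Hausdorff measure by intervals of
length at most $\epsilon_{j_0}$ with $\sum_l\rho(|I_l|)\le2^{-j_0}$, and group
them by length. For all large $j_0$, this gives
$\mu_{V_\omega,n}(Z)\le5\cdot2^{-j_0}$. Hence $\mu_{V_\omega,n}(Z)=0$.
\end{proof}

\end{document}
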